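\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\as{\alpha_{\rm s}}
\def\ab{\bar\alpha}
\def\Ko{K_{\rm out}}
\def\PT{{\rm PT}}
\def\NP{{\rm NP}}
\def\cO#1{{\cal O}\left(#1\right)}
\def\VEV#1{\left\langle#1\right\rangle}
\def\sgn{\mathop{\rm sgn}}

\title{Tilt of the event plane and the power correction\\
to the out-of-plane momentum in three-jet events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $1/Q$ correction to the cumulative out-of-plane momentum
$\Ko$ in $e^+e^-$ annihilation, allowing the event plane to respond to
non-perturbative radiation. For a given configuration of any number of
partons the correction is obtained in closed form. In near-to-planar
three-jet events the tilt of the plane, so far neglected, is of the same
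order as the known leading terms. We resum it and obtain the complete
leading term of the correction to the distribution and to the mean. The
$1/\sqrt{\as}$ coefficient of the mean is lowered by about 12--19\% when
the narrow jet is a quark and by about 30--36\% when it is a gluon. At
small $\Ko$ the shift of the distribution is no longer fixed by the total
colour charge of the event.
\end{abstract}

\section{Introduction}

Three-jet event shapes probe how hadronization depends on the colour and
geometry of a hard process. The standard example is the thrust minor
$T_m=\Ko/Q$, which measures the momentum out of the plane spanned by the
thrust and thrust-major axes. Banfi, Dokshitzer, Marchesini and Zanderighi
resummed its perturbative (PT) distribution for $\Ko\ll Q$ \cite{PT}. They
then computed the non-perturbative (NP) $1/Q$ correction \cite{NP} with the
dispersive method \cite{DMW,DLMS}, following the treatment of recoil
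developed for the broadenings \cite{broad}. The correction is a shift of
the distribution, enhanced by $\ln Q/\Ko$ or by $1/\sqrt{\as}$. The
analysis was later carried over to deep inelastic scattering \cite{DIS}.

The theory of linear power corrections has advanced since then. They have
been computed away from the two-jet limit \cite{LMS,Caola1,NZ}, and for
thrust and $C$-parameter with any number of hard particles in an abelian
model \cite{Caola2}. Their interplay with multiple emission has been
treated for general two-jet shapes, including the thrust major \cite{BEW}.
NP radiation from soft PT gluons has been found to give the NP parameter an
anomalous dimension \cite{DH,FC,BE}. To our knowledge, however, the
prediction for $\Ko$ is still that of \cite{NP}.

In that prediction NP radiation does not move the event plane. For thrust
this would be harmless, since thrust is stationary under a rotation of its
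axis. $\Ko$ is not stationary. A tilt term is known for the wide-jet
broadening of three partons \cite{NZ}, where it is finite. For $\Ko$ it is
enhanced, because the narrow jet lies on the boundary between the two
half-spaces that define the thrust-major axis. A parton close to this
boundary loses momentum across it at a rate inversely proportional to its
distance, as in the $1/R$ correction to jet momenta \cite{DMS}. The
integral over the distance is logarithmic.

Our results are the following:
\begin{itemize}
\item a closed formula, \eqref{master}, for the linear correction to the
thrust minor of a generic configuration of any number of partons, with the
motion of both axes included;
\item the leading term of the correction to the mean, \eqref{mean}, which
differs from that of \cite{NP};
\item the leading term of the shift, both for arbitrary
$\as\ln^2Q/\Ko$, \eqref{shiftDL}, and for finite $\as\ln Q/\Ko$,
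\eqref{shiftSL}. It differs from that of \cite{NP} in both of the limiting
regimes discussed there.
\end{itemize}
We work in the usual model, in which a very soft gluon (``gluer'') is added
to each colour dipole. No new parameter is introduced. The resummed results
have logarithmic accuracy, and we do not determine the non-enhanced
constant in the shift.

Section~\ref{sec:setup} defines the observable and the model and recalls
the earlier result. Section~\ref{sec:fixed} treats a given parton
configuration, and section~\ref{sec:resum} contains the resummation. The
results and their limits are discussed in section~\ref{sec:disc}. The
longer calculations are in the appendices.

\section{Observable and NP radiation}\label{sec:setup}

\subsection{Event axes and the observable}
For a vector $\vec n$ let
\begin{equation}
H(\vec n)=\sum_i|\vec p_i\cdot\vec n|\,.
\end{equation}
The thrust axis $\vec e_z$ maximizes $H$ among unit vectors. The
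thrust-major axis $\vec e_y$ maximizes it among those orthogonal to
$\vec e_z$, and $\vec e_x$ is orthogonal to both. We write
\begin{equation}
QT=H(\vec e_z)\,,\qquad \tau\equiv QT_M=H(\vec e_y)\,,\qquad
V=H(\vec e_x)\,,
\end{equation}
so that $V$ is the value of $\Ko$ in a given event.

In the near-to-planar region $V\ll\tau\sim Q$ there are three hard partons.
Parton $p_1$ is close to $\vec e_z$ and initiates the narrow jet, while
$p_2$ has $p_y>0$ and $p_3$ has $p_y<0$. Their out-of-plane recoils are
$q_{ax}$ and their colour charges are $C_a$, with sum $C_T=2C_F+N_c$. At
fixed $T$, $T_M$ and $C_a$, let $\Sigma(K)$ be the fraction of events with
$V<K$, and let $\sigma(\nu)=\VEV{e^{-\nu V}}$. We use the notation
\begin{equation}
L=\ln\frac QK\,,\qquad \ab=\frac{2\as}{\pi}\,,\qquad C_+=C_1+N_c\,,\qquad
\Sigma(K)=\Sigma^{\PT}(K+\delta K)\,.
\end{equation}
The index $b$ takes the values $2,3$, and $b'$ denotes the other one of
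the two.

\subsection{Recollection of the fixed-plane result}
In \cite{NP} the NP change of $V$ at given recoils is
\begin{equation}\label{old}
\delta V=\lambda\sum_aC_a\ln\frac{\zeta Q_a}{|q_{ax}|}\,,\qquad
\zeta=2e^{-2}\,.
\end{equation}
Here $\lambda$ (called $\lambda^{\NP}$ there) is of order
$\Lambda_{\rm QCD}$, and the scales $Q_a\sim Q$ depend on the jet angles.
For $\as L\ll1$ the leading part of the resulting shift is
$\delta K=-\lambda\Delta_0$, where
\begin{equation}\label{Delta0}
\begin{gathered}
\Delta_0=C_TL+\frac{C_1(C_2+C_3)E_1+C_2C_3(E_2+E_3)}{C_T}\,,\\
E_1=\int_L^\infty\! d\ell\,e^{-\ab C_1(\ell^2-L^2)/2}\,,\qquad
E_b=\int_L^\infty\! d\ell\,e^{-\ab(C_1+C_b)(\ell^2-L^2)/2}\,.
\end{gathered}
\end{equation}
It tends to $C_TL$ for $\as L^2\gg1$. The leading correction to the mean is
$\pi\lambda\, m_0/(2\sqrt{\as})$, with
\begin{equation}\label{m0}
m_0=\sqrt{C_1}+\frac{C_2}{\sqrt{C_1+C_2}}+\frac{C_3}{\sqrt{C_1+C_3}}\,.
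\end{equation}

\subsection{NP correction to $H$}
A gluer is emitted by the dipole $(ij)$ with weight
$C_{ij}\,dN(\kappa)\,d\eta\,d\phi/2\pi$. The variables $\kappa,\eta,\phi$
are its transverse momentum, rapidity and azimuth in the dipole frame, and
\begin{equation}
C_{ij}=-\VEV{{\bf T}_i\cdot{\bf T}_j}\,,\qquad \sum_{j\ne i}C_{ij}=C_i\,,
\qquad \lambda=\frac2\pi\int\kappa\,dN(\kappa)\,.
\end{equation}
The Milan factor \cite{DLMS} is included in $\lambda$. The recoil is linear
in the gluer momentum, and its longitudinal part is taken by the dipole
ends. This prescription has been derived for quark dipoles at large $n_f$
\cite{Caola1,Caola2}. For gluons it is an assumption, which we share with
\cite{NZ,FC,BE}. We work to first order in $\lambda$ at fixed $K/Q$.

For any fixed unit vector $\vec n$ one finds (appendix~\ref{app:h})
\begin{equation}\label{dH}
\begin{gathered}
\delta H(\vec n)=\lambda\sum_{i<j}C_{ij}\,h(z_{ij})\,,\qquad
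z_{ij}=\frac{2(\vec p_i\cdot\vec n)(\vec p_j\cdot\vec n)}{(p_ip_j)}\,,\\
h(z)=2\,{\rm Re}\int_0^{\pi/2}\frac{d\chi\,\cos2\chi}{\sqrt{z+\sin^2\chi}}\,.
\end{gathered}
\end{equation}
For $\vec n=\vec e_z$ this is the known thrust correction \cite{Caola2,BE}.
What we need is its dependence on $\vec n$. The limits of $h$ are
\begin{equation}\label{hlim}
h(z)\simeq\ln\frac{16}{|z|}-4\quad(z\to0)\,,\qquad
h(z)\simeq\frac{\pi}{8z^{3/2}}\quad(z\to\infty)\,.
\end{equation}
For three partons and $\vec n=\vec e_x$ the first limit gives \eqref{old},
including the constant $\zeta$.

\paragraph{Logarithmic part.}
Let $d_i=|\vec n\cdot\vec p_i|/|\vec p_i|$ be the angular distance of parton
$i$ from the plane orthogonal to $\vec n$. Then
$|z_{ij}|=2d_id_j/(1-\cos\theta_{ij})$ and $|d_i-d_j|\le\theta_{ij}$. With
$\ln_+=\max(\ln,0)$, the limits \eqref{hlim} give
\[
h(z_{ij})=\ln_+(\theta_{ij}/d_i)+\ln_+(\theta_{ij}/d_j)+\cO1 .
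\]
Write each logarithm as $\int d\theta/\theta$. At a given $\theta$ we then
sum $C_{ij}$ over the partons $i$ with $d_i<\theta$ and the partons $j$ with
$\theta_{ij}>\theta$. For strongly ordered angles, colour conservation turns
this into
\begin{equation}\label{cluster}
\delta H(\vec n)\simeq\lambda\int^1\frac{d\theta}{\theta}\sum_AC_A\,.
\end{equation}
The sum runs over the clusters of partons, at angular resolution $\theta$,
that lie within $\theta$ of the plane, and $C_A$ is the Casimir of the
cluster.

\paragraph{Soft gluons.}
Let a cluster $A$ with $d_A\ll\theta$ emit a soft gluon $g$ at a small angle
$\theta$. Since $C_{Ag}=N_c/2$, \eqref{dH} and \eqref{hlim} show that
$\delta H$ changes by
\begin{equation}\label{pergluon}
\lambda\frac{N_c}2\left[h(z_{Ag})+\ln\frac{d_A}{d_g}\right]
=\lambda N_c\ln\frac{\zeta\theta}{d_g}\,.
\end{equation}
The azimuthal average is $-2(1-\ln2)N_c\lambda$, and the emission
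probability is $\ab C_A\,d\ln\theta\,d\ln k_t$. Gluons that can be summed
inclusively up to $k_t=\mu$ therefore replace $\lambda$, in the
corresponding slice of \eqref{cluster}, by $\lambda(\mu)$ with
\begin{equation}\label{run}
\frac{d\ln\lambda(\mu)}{d\ln\mu}=-4(1-\ln2)\frac{N_c\,\as(\mu)}{\pi}\,.
\end{equation}
This is the anomalous dimension of \cite{DH,FC,BE}, which checks
\eqref{pergluon}. We take its exponentiation from \cite{FC}, where it is
derived at large $N_c$. For $\as L\ll1$ we may set $\lambda=\lambda(Q)$
throughout.

\section{NP correction for a given parton configuration}\label{sec:fixed}

\subsection{Any number of partons}
Assume that the axes are unique and that no parton lies in a coordinate
plane. Define
\begin{equation}
H_{\mu\nu}=\vec e_\nu\cdot\nabla H(\vec e_\mu)
=\sum_i\sgn(p_{i\mu})\,p_{i\nu}\,,\qquad
D_{\mu\nu}=\vec e_\nu\cdot\nabla\,\delta H(\vec e_\mu)\,.
\end{equation}
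By \eqref{dH}, $D_{\mu\mu}=\delta H(\vec e_\mu)$ and, for $\mu\neq\nu$,
\begin{equation}\label{Dmn}
D_{\mu\nu}=2\lambda\sum_{i<j}C_{ij}\,
\frac{p_{i\mu}p_{j\nu}+p_{i\nu}p_{j\mu}}{(p_ip_j)}\;
h'\!\left(\frac{2p_{i\mu}p_{j\mu}}{(p_ip_j)}\right).
\end{equation}

The thrust axis is parallel to $\nabla H(\vec e_z)$. The thrust-major axis
is parallel to the part of $\nabla H(\vec e_y)$ orthogonal to $\vec e_z$.
Thus $H_{zx}=H_{zy}=H_{yx}=0$. Since $\nabla H$ is locally constant, the
first-order change of these vectors is $\nabla\delta H$ evaluated on the
unperturbed axes. This relation is linear, so it survives the average over
the gluer. Hence
\begin{equation}
\vec e_x\cdot\delta\vec e_z=\frac{D_{zx}}{H_{zz}}\,,\qquad
\vec e_x\cdot\delta\vec e_y=\frac1{H_{yy}}
\left(D_{yx}-H_{yz}\frac{D_{zx}}{H_{zz}}\right).
\end{equation}
Orthonormality fixes $\delta\vec e_x$, and
$\delta V=D_{xx}+\nabla H(\vec e_x)\cdot\delta\vec e_x$ becomes
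\begin{equation}\label{master}
\delta V=D_{xx}-\frac{H_{xy}}{H_{yy}}\,D_{yx}
-\left(H_{xz}-\frac{H_{xy}H_{yz}}{H_{yy}}\right)\frac{D_{zx}}{H_{zz}}\,.
\end{equation}
No near-to-planar approximation has been made. The first term is the
fixed-plane correction, and the other two describe the tilt.

The observable is discontinuous where two candidate axes $A$ and $B$ tie for
a maximum. If $F=F_A-F_B$ is the difference of the competing values, the
displacement of the surface $F=0$ adds
\begin{equation}\label{surface}
\VEV{\delta(F)\;\delta F\;[\vartheta(K-V_A)-\vartheta(K-V_B)]}
\end{equation}
to $\delta\Sigma=-\VEV{\delta V\,\delta(K-V)}$. For each candidate,
$\delta F_A=D_{zz}$ in the case of thrust, and
$\delta F_A=D_{yy}-H_{yz}D_{zy}/H_{zz}$ in the case of thrust major.

\subsection{One PT gluon}\label{sec:one}
Let $p_1$ emit one soft and collinear gluon with transverse momentum
$(k_x,k_y)$. The definition of the axes gives \cite{PT}
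\[
\vec q_{1t}=-\vec k_t\,,\qquad q_{3x}=-q_{2x}=k_x\sgn k_y\,,\qquad
V=4|k_x|\,.
\]
Therefore $H_{xy}/H_{yy}=\frac12(\sgn q_{2x}-\sgn q_{3x})=-\sgn(k_xk_y)$.

For $\vec n=\vec e_y$, every dipole containing $p_1$ or the gluon has small
$z$. Inserting $h'\simeq-1/z$ in \eqref{Dmn} we find
\begin{equation}\label{Dyx}
D_{yx}=-\lambda\left(C_1\frac{q_{1x}}{q_{1y}}+N_c\frac{k_x}{k_y}\right).
\end{equation}
The coefficient $D_{zx}$ is proportional to the small out-of-plane angles
and can be dropped. Using \eqref{pergluon} for $D_{xx}$, we obtain
\begin{equation}\label{onegluon}
\frac{\delta V}{\lambda}=\sum_aC_a\ln\frac{\zeta Q_a}{|k_x|}
+N_c\ln\frac{\zeta k_t}{|k_x|}-C_+\left|\frac{k_x}{k_y}\right| .
\end{equation}
The last term has a definite sign and a pole at $k_y=0$.
Appendix~\ref{app:direct} derives it without the function $h$ and shows
where it is lost in \cite{NP}.

The pole is cut off by the maximization that defines $\vec e_y$. Exchanging
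the half-spaces of $p_1$ and the gluon changes $H(\vec e_y)$ by
$8k_x^2/\tau-4|k_y|$, and this must be negative. So $|k_y|>2k_x^2/\tau$, and
the azimuthal average of the last term is
\begin{equation}\label{oneavg}
-\frac2\pi\,C_+\ln\frac{\tau}{2k_t}\,.
\end{equation}
The surface term vanishes here, because both axes give the same $V$. For
these events the coefficient of $\lambda L$ is thus $C_T-2C_+/\pi$ instead
of $C_T\simeq5.67$. It is $2.91$ if $p_1$ is a quark and $1.85$ if it is a
gluon.

\section{NP correction to the $\Ko$ distribution and mean}\label{sec:resum}

We now allow any number of PT emissions. We keep the terms of order
$\lambda L$ and $\lambda/\sqrt{\as}$ in the shift and neglect those of order
$\lambda$.

By \eqref{cluster}, the first term of \eqref{master} reduces at this
accuracy to \eqref{old}. The third term requires a soft gluon at large
angle. If that gluon is too soft to affect the recoils, it is inclusive and
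is already counted in \eqref{run}. Otherwise it is rarer than a collinear
gluon by a factor $1/L$ and brings at most one logarithm, so it contributes
$\cO\lambda$. The same counting applies to large-angle gluons in the second
term, and to hard splittings with $k_t$ of the order of a recoil. NP changes
of the values of $T$ and $T_M$ give effects suppressed by $K/Q$.

It remains to resum the tilt of the thrust-major axis, together with its
surface term, for collinear radiation.

\subsection{Average over the orientation of the narrow jet}
Collinear radiation in jet 1 is symmetric about the thrust axis. We may
therefore rotate this jet by an angle $\psi$, keep jets 2 and 3 fixed, and
average over $\psi$. Let $w_j$ be the transverse momenta of the partons of
jet 1, including $p_1$, and set
\begin{equation}
M(\psi)=\sum_{j\in1}|p_{jy}|=\sum_{j\in1}w_j\,|\sin(\psi-\psi_j)|\,.
\end{equation}
The transverse momentum vectors sum to zero, so $M'/2$ is the total
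$x$-momentum of the partons with $p_{jy}>0$.

Jets 2 and 3 have opposite transverse momenta of size $\tau/2$. A trial axis
at a small angle $\epsilon$ from their direction gives
$H=\tau\cos\epsilon+M(\psi+\epsilon)$. The thrust-major axis is thus found
from
\begin{equation}\label{G}
G(\psi)=\max_\epsilon\left[M(\psi+\epsilon)-\tfrac12\tau\epsilon^2\right],
\qquad X\equiv\tfrac12G'(\psi)=\tfrac12M'(\psi+\epsilon)
=\tfrac12\tau\epsilon\,.
\end{equation}
This has the form of the Hopf--Lax formula for the Burgers equation. Jets 2
and 3 have total $x$-momenta $-X$ and $X$, so that
\begin{equation}\label{V}
V=M(\psi+\tfrac\pi2)+\sum_{i\in2,3}|k_{ix}|+|X-X_2|+|X-X_3|\,.
\end{equation}
Here $k_i$ are the soft emissions, $X_2=-\sum_{i\in2}k_{ix}$ and
$X_3=\sum_{i\in3}k_{ix}$.

Each parton produces a kink in $M$, at which $X$ jumps upwards by $w_j$. The
maximizing angle $\psi+\epsilon$ then skips a \emph{gap}
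$\psi_j\pm w_j/\tau$. Partons whose gaps overlap share one gap, set by their
total $w$. We complete the graph of the $\pi$-periodic function $X(\psi)$ by
vertical segments at the jumps and call the resulting closed curve $\Gamma$.

The gluer adds to $M$ a function $\delta M$, which is $\delta H$ on the
trial axis. Away from the jumps $\delta G(\psi)=\delta M(\psi+\epsilon)$ and
$\delta X=\delta G'/2$. A jump from $X_-$ to $X_+$ sits where two branches
of $G$ are equal, so it moves by
\[
\delta\psi=-\frac{\delta G_+-\delta G_-}{2(X_+-X_-)}\,.
\]
For any function $\Phi(\psi,X)$ this changes $\int\Phi\,d\psi$ by
$(\Phi_--\Phi_+)\,\delta\psi$, which is the surface term \eqref{surface}.
Interpolate $\delta G$ linearly in $X$ along each vertical segment. Then the
smooth and the surface contributions both equal
$\frac12\int\Phi_X\,d(\delta G)$, where $\Phi_X=\partial\Phi/\partial X$.
Integrating by parts we obtain
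\begin{equation}\label{orbit}
\delta\int_0^\pi\frac{d\psi}{\pi}\,\Phi
=-\frac1{2\pi}\oint_\Gamma\delta G\;d\Phi_X\,.
\end{equation}
A constant in $\delta G$ drops out. By \eqref{cluster}, the rest of
$\delta G$ is logarithmically large only near the kinks.

For $\Phi=V$ the measure $d\Phi_X$ has weight $+2$ where $\Gamma$ crosses a
level $X_b$ upwards and $-2$ where it crosses downwards. In the one-gluon
case $X_2=X_3=0$. Both levels are crossed upwards in the common gap of $p_1$
and the gluon, where $\delta G=\lambda C_+\ln(\tau/2k_t)$. This reproduces
\eqref{oneavg}.

\subsection{Correction to the mean}
Consider first $\as L\ll1$ with $\as L^2$ arbitrary. Emissions are then
strongly ordered and the coupling can be frozen. Let $Qe^{-\ell_a}$ be the
largest transverse momentum emitted by parton $a$. The $\ell_a$ are
independent, with densities $\ab C_a\ell\,e^{-\ab C_a\ell^2/2}$.

The range of $X$ is of order $Qe^{-\ell_1}$, so the level $X_b$ is crossed
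only if $\ell_1<\ell_b$. The downward crossing occurs at a generic azimuth
and gives no logarithm. A soft kink near it creates an extra crossing with a
probability proportional to its height, which is a correction of relative
order $\as L$. The upward crossing occurs at the nearly coincident kinks of
$p_1$ and its hardest gluon.

Let $\lambda W_b(\ell)$ be the mean value of $\delta G$ at this crossing,
given $\ell_1=\ell<\ell_b$. By \eqref{orbit}, the tilt contributes on
average
\begin{equation}\label{tiltDL}
\delta V_{\rm tilt}=-\frac\lambda\pi\sum_{b=2,3}
\vartheta(\ell_b-\ell_1)\,W_b(\ell_1)\,.
\end{equation}
The function $W_b$ is computed to all orders in appendix~\ref{app:W} and is
given by \eqref{W}. The ratio $W_b/\ell$ depends on $\ell$ only through
$\ab\ell^2$ and always lies between $C_1$ and $C_1+2N_c$. Its limits are
\begin{equation}\label{Wlim}
\frac{W_b}{\ell}\simeq
\begin{cases}
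C_+-\ab\ell^2\left[\frac14C_1C_++\frac16(C_1^2+N_c^2)\right],
&\ab\ell^2\ll1\,,\\[4pt]
N_c-(N_c-C_1)\,\dfrac{\ln(1+\xi_b/2)}{\xi_b}\,,&\ab\ell^2\gg1\,,
\end{cases}
\qquad \xi_b=\frac{C_1}{C_1+C_b}\,.
\end{equation}

Define the pure numbers $J_b$ by
\begin{equation}\label{J}
\int_0^\infty d\ell\;\ab C_1\ell\,e^{-\ab(C_1+C_b)\ell^2/2}\,W_b(\ell)
=\frac{\pi J_b}{2\sqrt{\as}}\,.
\end{equation}
Averaging \eqref{tiltDL} and adding the fixed-plane term \eqref{m0}, we find
\begin{equation}\label{mean}
\VEV{\Ko}^{\NP}=\frac{\pi\lambda(Q)}{2\sqrt{\as(Q)}}\;m+\cO\lambda\,,
\qquad m=m_0-\frac{J_2+J_3}{\pi}\,.
\end{equation}
The closed-form bounds \eqref{Jbounds} on $J_b$ give
\begin{equation}\label{mnum}
\begin{aligned}
&p_1\ \text{a quark:}&& m_0=3.41\,,&&\quad 2.75<m<3.02\,,\\
&p_1\ \text{a gluon:}&& m_0=3.01\,,&&\quad 1.93<m<2.12\,.
\end{aligned}
\end{equation}

\subsection{The distribution for $\as L\ll1$}
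Take $\Phi=F(V)$ in \eqref{orbit}, where $F'$ is a function of $\ln Q/V$
that varies as slowly as the PT distribution. Up to relative corrections of
order $\as L$ or $\sqrt{\as}$, we can take $F'$ out of the integral and
evaluate it at $\min_a\ell_a$. On the other hand,
$\delta\VEV F=-\int d\Sigma^{\PT}F'\,\delta K$. Hence $-\delta K$ is the
average of $\delta V$ at fixed $\min_a\ell_a=L$.

The term $b$ of \eqref{tiltDL} receives two contributions. With probability
$C_1/C_T$ we have $\ell_1=L$. With probability $C_{b'}/C_T$ we have
$\ell_{b'}=L$, and then we need $L<\ell_1<\ell_b$. The result is
\begin{equation}\label{shiftDL}
\begin{split}
\delta K&=-\lambda(Q)\left[\Delta_0-\frac{\Theta_2+\Theta_3}{\pi}\right],\\
\Theta_b&=\frac{C_1}{C_T}\,W_b(L)+\frac{C_{b'}}{C_T}\int_L^\infty d\ell\;
\ab C_1\ell\,e^{-\ab(C_1+C_b)(\ell^2-L^2)/2}\,W_b(\ell)\,.
\end{split}
\end{equation}
It has two limiting regimes.

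\paragraph{$\as L^2\gg1$.}
The integral is dominated by $\ell\simeq L$, so that
$\Theta_b\to\xi_bW_b(L)$. With \eqref{Wlim},
\begin{equation}\label{uno}
\delta K\simeq-\lambda L\left\{C_T-\frac1\pi\sum_{b=2,3}
\left[N_c\,\xi_b-(N_c-C_1)\ln\left(1+\frac{\xi_b}2\right)\right]\right\}.
\end{equation}
If $p_1$ is a quark, the curly bracket equals
$\frac{17}3-\frac1\pi\left(\frac{63}{26}-\frac53\ln\frac{75}{52}\right)
\simeq5.09$. If it is a gluon, the bracket equals
$\frac{17}3-\frac{54}{13\pi}\simeq4.34$.

\paragraph{$\as L^2\ll1$.}
The lower limit of the integrals can be set to zero, and
\begin{equation}\label{due}
\delta K\simeq-\frac{\pi\lambda}{2C_T\sqrt{\as}}
\left\{\sqrt{C_1}\,(C_2+C_3)+\sum_{b=2,3}
\left[\frac{C_2C_3}{\sqrt{C_1+C_b}}-\frac{C_{b'}J_b}{\pi}\right]\right\}.
\end{equation}

\subsection{The distribution for finite $\as L$}
When $\as L=\cO1$, several emissions have $k_t\sim K$. To
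single-logarithmic accuracy they are independent and widely separated in
angle \cite{PT}, with density
\begin{equation}\label{ens}
R'_a\,\frac{dk_t}{k_t}\frac{d\phi}{2\pi}\,,\qquad
R'_a=\frac{2C_a\,\as(K)}{\pi}\,L\,.
\end{equation}
The kinks of $p_1$ and of its primary gluons now lie at generic relative
azimuths. Across kink $j$ the variable $X$ runs from $X_j^-$ to $X_j^-+w_j$
at essentially constant $\psi$. We set $y=(X-X_j^-)/w_j$.

At azimuthal resolution $e^{-u}$ the kink breaks up into subjets. Each
occupies an interval of $y$ equal to its energy fraction. By
\eqref{cluster}, $\delta G$ is the integral over $u$ of the Casimir of the
subjet that contains $y$. The integral ends at the gap, $u=L+\cO1$. The
largest relative transverse momentum at resolution $u$ is of order
$Ke^{-u}$, and this sets the scale of both $\as$ and $\lambda$. For a parton
of flavour $f$ the mean of $\delta G$ is therefore
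\begin{equation}\label{calY}
{\cal Y}_f(y)=\int_0^Ldu\;\lambda(Ke^{-u})\;{\cal C}_f\big(t(u),y\big)\,,
\qquad t(u)=\int_{Ke^{-u}}^{K}\frac{dk}{k}\frac{\as(k)}{\pi}\,,
\end{equation}
where ${\cal C}_f$ is the mean Casimir of that subjet.

In a splitting, a daughter with fraction $z$ covers $[0,z]$ or $[1-z,1]$
with equal probability. Conditioning on the first splitting gives
\begin{equation}\label{evol}
\partial_t\,{\cal C}_f(t,y)=\frac12\sum_{f'}\int_y^1dz\,P_{f'f}(z)
\left[{\cal C}_{f'}\!\left(t,\frac yz\right)-{\cal C}_f(t,y)\right]
+(y\to1-y)\,,
\end{equation}
with ${\cal C}_f(0,y)=C_f$. The $P_{f'f}$ are the unregularized one-loop
splitting functions, normalized as $P_{gq}\to2C_F/z$. The bracket cancels
their pole at $z=1$.

Now take $\Phi=e^{-\nu V}$ in \eqref{orbit}. On a kink
\[
d\Phi_X=-2\nu\,e^{-\nu V}\Big[\sum_b\delta(X-X_b)-\frac\nu2V_X^2\Big]dX\,,
\qquad V_X=\sum_b\sgn(X-X_b)\,.
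\]
The tilt thus gives $\delta\sigma=\nu\,\sigma^{\PT}\,\Theta(\nu)/\pi$, with
\begin{equation}\label{Theta}
\Theta(\nu)=\frac1{\sigma^{\PT}(\nu)}
\VEV{\sum_{j\in1}\int_{X_j^-}^{X_j^-+w_j}\!dX\,e^{-\nu V}
\Big[\sum_b\delta(X-X_b)-\frac\nu2V_X^2\Big]{\cal Y}_{f_j}(y)}.
\end{equation}
The average is over the ensemble \eqref{ens}, and $V$ is \eqref{V} at
$\psi=\psi_j$.

In the fixed-plane term all recoils are of order $K$, and gluons are
inclusive up to $k_t\sim K$. Both terms have the form $\lambda L$ times a
function of $\as L$, so setting $\nu=1/K$ in them costs only $\cO\lambda$.
We arrive at
\begin{equation}\label{shiftSL}
\delta K=-C_T\,\lambda(K)\,L+\frac1\pi\,\Theta(1/K)+\cO\lambda\,.
\end{equation}

As a check, let $R'_a\to0$. The $V_X^2$ term needs an emission with
$\nu k_t\sim1$ and is of relative order $R'$. The delta function $b$ is
satisfied with probability $\xi_b$, on the kink of $p_1$ or of its hardest
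gluon with equal chance. It selects a point at a distance $e^{-v}$ from one
end of the $y$-interval, where $v$ is exponentially distributed with rate
$R'_1+R'_b$. There \eqref{evol} gives
${\cal C}_f=N_c-(N_c-C_f)e^{-C_ftv}$. Integrating over $u$ and $v$ we
recover \eqref{uno}.

\section{Summary and discussion}\label{sec:disc}

\subsection{NP results}
The linear correction to the thrust minor follows from one function,
$\delta H(\vec n)$, and its gradient. The logarithm found in \cite{NP} is
the singularity of $\delta H$ when a parton approaches the event plane. The
same singularity occurs when a parton approaches the plane $y=0$, and its
gradient rotates the thrust-major axis. The main formulae are:
\begin{itemize}
\item \eqref{master} and \eqref{surface} for a given configuration. They
apply to generic multi-jet events as well. A parton alone in a half-space
has $p_x=0$, and $D_{xx}$ must then be regulated by further radiation, as
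in \cite{broad,NP};
\item \eqref{mean} for the mean. The tilt reduces the leading coefficient,
by an amount that is bounded in \eqref{mnum};
\item \eqref{shiftDL} and \eqref{shiftSL} for the shift. For well-developed
cascades \cite{NP} gives $-\lambda C_TL$ whichever jet is the gluon.
Equation \eqref{uno} shows that this coefficient depends on the flavour of
the narrow jet.
\end{itemize}
The right-hemisphere observable of \cite{NP} does not contain $q_{2x}$ or
$q_{3x}$, so it does not receive this leading tilt term.

\subsection{Accuracy and range of validity}
We have not computed the $\cO\lambda$ term of the shift. The constants given
in \cite{NP} are only part of it. It also contains the second term of
\eqref{onegluon}, the tilt of the thrust axis, and subleading corrections
to $W_b$.

The expansion in $\lambda$ requires the gaps to be wide on the hadronic
scale. For one gluon the condition is $K^2/(8QT_M)\gg\Lambda_{\rm QCD}$,
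which is much stronger than $K\gg\Lambda_{\rm QCD}$. Soft subjets have
narrower gaps still. For $Q=91$ GeV, $T_M=0.5$ and $K=15$ GeV the left-hand
side is about $0.6$ GeV. Our formulae are therefore asymptotic. At LEP
energies hadronization itself will partly cut off the pole in
\eqref{onegluon}, and describing this needs more than the single moment
$\lambda$. We have made no comparison with data or event generators.

In deep inelastic scattering \cite{DIS} the incoming parton also lies on the
boundary that defines the thrust-major axis. We expect a similar term there,
but have not calculated it.

\appendix

\section{The function $h$}\label{app:h}
In the dipole frame the projection of the gluer momentum on $\vec n$ is
\[
\kappa\,(t-\rho\cos\phi)\,,\qquad t=Ae^\eta+Be^{-\eta}\,,\qquad
(A,B)=\frac{(\vec p_i\cdot\vec n,\;\vec p_j\cdot\vec n)}{\sqrt{2(p_ip_j)}}\,.
\]
We have $4AB=z$, and $|\vec n|=1$ implies $\rho^2=1+z$. Longitudinal recoil
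lowers $H$ by $\kappa(|A|e^\eta+|B|e^{-\eta})$. Transverse recoil is linear
in $\vec\kappa$ and averages to zero. Hence
\begin{equation}
h=\frac\pi2\int d\eta\left[g(t)-|A|e^\eta-|B|e^{-\eta}\right],\qquad
g(t)=\int\frac{d\phi}{2\pi}\,|t-\rho\cos\phi|\,.
\end{equation}
For $|t|<\rho$,
\[
g-tg'=\frac2\pi\sqrt{\rho^2-t^2}\,,\qquad
g''=\frac2{\pi\sqrt{\rho^2-t^2}}\,,
\]
and both vanish for $|t|>\rho$.

With a dot denoting $d/d\eta$, we have $\ddot t=t$ and $\dot t^2=t^2-z$.
Integrate the term $tg'=\ddot t\,g'$ by parts. The boundary term cancels
the recoil, leaving
\begin{equation}
h=\int_{|t|<\rho}d\eta\;\frac{\rho^2-t^2-\dot t^2}{\sqrt{\rho^2-t^2}}\,.
\end{equation}
Since $\rho^2-t^2+\dot t^2=1$, we put $|\dot t|=\sin\chi$. Each allowed
$\chi$ is covered twice, and
$|d\eta|=\cos\chi\,d\chi/\sqrt{z+\sin^2\chi}$. This gives \eqref{dH}.

The small-$z$ limit follows from $\cos2\chi=1-2\sin^2\chi$ and the
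logarithmic limit of the complete elliptic integral. The large-$z$ limit
follows by expanding the root. The value $h(-1)=-\pi$ reproduces the two-jet
thrust shift.

\section{Direct evaluation of the pole}\label{app:direct}
Let a parton $j$ of jet 1 have $0<p_{jy}\ll|p_{jx}|$. It emits a collinear
gluer with energy fraction $\alpha$ and relative transverse momentum
$\vec\kappa$. The gluer lands in the half-space $y<0$ if
$\kappa_y<-\alpha p_{jy}$, and it then takes the $x$-momentum
$\alpha p_{jx}+\kappa_x$ out of $X$. The term $\kappa_x$ averages to zero,
so
\begin{equation}\label{dX}
\delta X=-C_j\int dN\frac{d\phi}{2\pi}\int\frac{d\alpha}{\alpha}\,
\alpha p_{jx}\,\vartheta(-\kappa_y-\alpha p_{jy})
=-\frac\lambda2\,C_j\,\frac{p_{jx}}{p_{jy}}\,.
\end{equation}
The last expression also holds for $p_{jy}<0$. In the one-gluon event
$V=2|k_x|+2|X|$ with $X=k_x\sgn k_y$. Summing \eqref{dX} over $p_1$ and the
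gluon gives $\delta V=-\lambda C_+|k_x/k_y|$, as in \eqref{onegluon}.

Appendix B.3 of \cite{NP} drops, on grounds of symmetry, the terms of the
source that are linear in the gluer momentum. But the Fourier variable
multiplying $k_x$ is different in the two half-spaces. The source therefore
contains $k_x\vartheta(k_y)$, whose recoil-subtracted average is \eqref{dX}.
It is non-zero once $p_1$ recoils. It also survives the PT average, because
$\sgn(q_{1x}/q_{1y})$ is correlated with the signs of $q_{2x}$ and $q_{3x}$.
The part proportional to $C_1$ is thus present even if, as in \cite{NP},
only the three hard partons emit gluers.

\section{The NP functions $W_b$}\label{app:W}
Let $g$ be the hardest gluon emitted by $p_1$, with transverse momentum
$k=Qe^{-\ell}$, and let parton $b$ emit nothing harder. In the
double-logarithmic approximation the softer emissions form independent
Poisson processes of three kinds:
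\begin{itemize}
\item[(i)] emissions from $g$, and from $p_1$ at angles below $k/Q$. One
with energy fraction $e^{-v}$ and azimuth $e^{-u}$ away from its parent has
$w=ke^{-v}$ and relative transverse momentum $ke^{-u-v}$. The densities are
$\ab N_c\,du\,dv$ and $\ab C_1\,du\,dv$, with $u,v>0$;
\item[(ii)] emissions from $p_1$ at angles between $k/Q$ and 1. They have
random azimuth, so we assign them $u=0$. They have $w=ke^{-v}$ and density
$\ab C_1\ell\,dv$;
\item[(iii)] emissions from parton $b$ with transverse momentum $ke^{-v}$
and density $\ab C_b(\ell+v)\,dv$. They determine $X_b$.
\end{itemize}

\subsection{Separation of the two kinks}
By momentum conservation, the kinks of $p_1$ and $g$ are $e^{-s}$ apart in
azimuth, where $s$ is the smallest $u+v$ in classes (i) and (ii). The
probability that this minimum exceeds a value $s$ is
\begin{equation}
S(s)=\exp\left[-\ab\left(C_1\ell s+\tfrac12C_+s^2\right)\right].
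\end{equation}
At resolution $u<s$ both clusters count in \eqref{cluster}. If $s>\ell$ they
share one gap, and nothing more is resolved. This stage contributes
$C_+\min(s,\ell)$ to $\delta G/\lambda$, with mean $C_+\int_0^\ell S\,ds$.

\subsection{Position of the crossing}
Let $s<\ell$, and let the plane $y=0$ pass between the two kinks. Then
$p_1$, $g$ and all their emissions with $u>s$ are on the same side of it. Up
to a sign, $X$ is the $x$-momentum on the opposite side. The emission that
fixes $s$ is on the opposite side, since it balances the $y$-momentum. Any
other emission with $u<s$ is there with probability $\frac12$.

Hence $|X-X_b|\simeq ke^{-v}$, where $v$ is the smallest value among these
emissions and those of class (iii). In particular $v\le s$, so other
emissions of class (ii) cannot dominate. Other emissions of class (i) need
$s-v<u<s$. Their densities are $\frac12\ab N_cv\,dv$ from $g$ and
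$\frac12\ab C_1v\,dv$ from $p_1$. The probability that no competitor of
class (i) or (iii) occurs below $v$ is
\begin{equation}
Z_b(v)=\exp\left[-\ab\left(C_b\ell v+\tfrac12C_bv^2
+\tfrac14C_+v^2\right)\right].
\end{equation}
The emission that fixes $s$ occurs with its own value above $v$ at the rate
\begin{equation}
\omega=\ab\,[\,C_1\ell+C_+(s-v)\,]
\end{equation}
per unit $s$.

If the dominant emission is a class (i) daughter of $g$, its $x$-momentum
has the same sign as that of $g$. It can be cancelled only by bringing part
of the $p_1$ cluster across the plane, so the crossing lies in the kink of
$p_1$. Likewise, a dominant class (i) daughter of $p_1$ puts the crossing in
the kink of $g$. For classes (ii) and (iii) the sign is random and the two
kinks are equally likely. In every case the crossing lies at a fraction
$e^{-v}$ of the height of the kink from its inner end.

\subsection{Inside one kink}
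Let $Y_f(r,v)$ be the mean remaining contribution to $\delta G/\lambda$ in
the kink of a parton $f$. Here $r$ is the interval of $u$ left before the
gap, and the crossing is at a fraction $e^{-v}$ from one end.

An emission takes over the crossing if it falls on that side and has an
energy fraction $e^{-(v-v')}>e^{-v}$. The crossing is then at a fraction
$e^{-v'}$ of the kink of the new gluon, whose gap is narrower by a factor
$e^{-(v-v')}$. With $\gamma_f=\ab C_f/2$ we therefore have
\begin{equation}\label{Yeq}
\partial_rY_f(r,v)=C_f+\gamma_f\int_0^vdv'
\left[Y_g(r+v-v',v')-Y_f(r,v)\right],\qquad Y_f(0,v)=0\,.
\end{equation}
For a gluon, substitution shows that the solution is
\begin{equation}
\begin{split}
Y_g(r,v)&=N_c\int_v^{r+v}dx\,B(x)\,e^{-\gamma_gx(r+v-x)}\,,\\
B(x)&=1+\gamma_g\int_0^xdx'\,x'B(x')\,e^{-\gamma_gx'(x-x')}
=1+\frac{\gamma_gx^2}{2}+\frac{\gamma_g^2x^4}{24}
-\frac{\gamma_g^3x^6}{720}+\dots
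\end{split}
\end{equation}
The iteration of this Volterra equation converges for all $x$. For either
flavour,
\begin{equation}\label{Yf}
Y_f(r,v)=\int_0^rdu\,e^{-\gamma_fvu}
\left[C_f+\gamma_f\int_0^vdv'\,Y_g(r-u+v-v',v')\right].
\end{equation}
The total range of $u$ lies between $r$ and $r+v$, and the Casimir lies
between $C_f$ and $N_c$. Thus
\begin{equation}\label{Ybounds}
C_f\,r\le Y_f(r,v)\le N_c\,(r+v)\,.
\end{equation}

\subsection{Result, limits and bounds}
Let $Y_1$ be $Y_f$ for the flavour of $p_1$, and let
$\bar Y=\frac12(Y_1+Y_g)$. Collecting the three stages,
\begin{equation}\label{W}
\begin{split}
W_b(\ell)=\int_0^\ell ds\,S(s)\Big\{&C_+
+\ab C_1\ell\,Z_b(s)\,\bar Y(\ell-s,s)\\
&+\ab\int_0^sdv\,Z_b(v)\Big[\big(1+\tfrac12\omega v\big)
\big(N_cY_1+C_1Y_g\big)+\omega\,C_b(\ell+v)\,\bar Y\Big]\Big\},
\end{split}
\end{equation}
where the $Y$'s in the last line are evaluated at $(\ell-s,v)$. The $Y$
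terms without $\omega$ are those in which the emission that fixes $s$ is
itself dominant. As a check, replace every $Y$ by 1. These terms and the
ones with $\omega$ then add up to $\omega|_{v=0}=-S'/S$, as conservation of
probability requires.

\paragraph{Limits.}
To first order in $\ab$ we set $Y_f=C_fr$ and find
\[
W_b=C_+\ell-\ab\ell^3\left[\tfrac12C_1C_++\tfrac16C_+^2
-\tfrac14C_1C_+-\tfrac13C_1N_c\right].
\]
This is the first line of \eqref{Wlim}.

For $\ab\ell^2\gg1$ we have $s,v\sim1/(\ab\ell)\ll\ell$, and class (i) is
negligible in fixing $s$ and $v$. Then $v$ is exponentially distributed with
rate $\ab\ell(C_1+C_b)$, and $W_b$ is the average of $\bar Y(\ell,v)$. From
\eqref{Yf} and \eqref{Ybounds},
\[
Y_f(\ell,v)\simeq N_c\ell-(N_c-C_f)\,
\frac{1-e^{-\gamma_fv\ell}}{\gamma_fv}\,.
\]
The integral over $v$ gives the second line of \eqref{Wlim}.

\paragraph{Bounds.}
By \eqref{Ybounds} and $v\le s$,
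\begin{equation}
C_1\ell+N_c\VEV{\min(s,\ell)}\;\le\;W_b\;\le\;
N_c\ell+C_+\VEV{\min(s,\ell)}-N_c\,\ell\,S(\ell)\,.
\end{equation}
Insert this in \eqref{J}, put $s=x\ell$ and perform the Gaussian integral
over $\ell$. With ${\cal D}_b(x)=C_1+C_b+2C_1x+C_+x^2$ we obtain
\begin{equation}\label{Jbounds}
\frac{C_1}{{\cal D}_b(0)^{3/2}}+N_cI_b\;\le\;\frac{J_b}{C_1}\;\le\;
\frac{N_c}{{\cal D}_b(0)^{3/2}}+C_+I_b-\frac{N_c}{{\cal D}_b(1)^{3/2}}\,,
\end{equation}
where
\begin{equation}
I_b=\int_0^1\frac{dx}{{\cal D}_b(x)^{3/2}}
=\frac1{C_+{\cal D}_b(0)-C_1^2}
\left[\frac{C_1+C_+}{\sqrt{{\cal D}_b(1)}}
-\frac{C_1}{\sqrt{{\cal D}_b(0)}}\right].
\end{equation}
For $N_c=3$ this gives $1.26<J_2+J_3<2.08$ if $p_1$ is a quark and
$2.82<J_2+J_3<3.39$ if it is a gluon, which yields \eqref{mnum}.

\end{document}
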